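\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tolerance complexes]{Asymptotically sharp bounds for Leray numbers of tolerance complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

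\begin{abstract}
Kim and Lew conjectured that the $t$-tolerance complex of a $d$-Leray complex has Leray number less than the Erd\H os--Gallai number $\eta(d+1,t+1)$. We prove the asymptotic form of this conjecture for every $t$: the largest possible Leray number and $\eta(d+1,t+1)$ both equal $\frac{t^t}{(t+1)^{t+1}t!}d^{t+1}+O(d^t)$. We also show that, for fixed $d$, the largest Leray number has the conjectured order $t^d$. These results determine how fast the regularity of a symbolic power of a squarefree monomial ideal can grow with the regularity of the ideal and with the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Many Helly-type theorems follow from a bound on the Leray number of a simplicial complex. Through Hochster's formula, such a bound is also a statement about Castelnuovo--Mumford regularity. We consider a problem of this kind, raised by Kim and Lew \cite{KL} in connection with Helly theorems that allow a few exceptional sets.

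Fix a field $\kk$, and let $K$ be a simplicial complex on a finite set $V$. We assume $\emptyset\in K$, but singletons need not be faces. The {\bf Leray number} $L(K)$ is the least $d\geq 0$ such that $\widetilde H_i(K[U];\kk)=0$ for all $i\geq d$ and all induced subcomplexes $K[U]$. We call $K$ {\bf $d$-Leray} if $L(K)\leq d$. Nerves of convex sets in $\mathbb R^d$ are $d$-Leray \cite{We}. The {\bf $t$-tolerance complex} of $K$ is
\[
\T_t(K)=\{\sigma\cup C:\sigma\in K,\ C\subset V,\ |C|\leq t\}.
\]

A {\bf cover} of a hypergraph $H$ is a set meeting every edge, and $\tau(H)$ is the least size of a cover. We call $H$ {\bf $s$-critical} if $\tau(H)=s$ and deleting any edge lowers $\tau$. The {\bf Erd\H os--Gallai number} $\eta(r,s)$ is the largest size of the union of the edges of an $r$-uniform $s$-critical hypergraph. Montejano and Oliveros \cite{MO} proved that if the minimal nonfaces of $K$ have at most $d+1$ elements, then those of $\T_t(K)$ have at most $\eta(d+1,t+1)$ elements. Kim and Lew proposed a homological version.

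\begin{conjecture}[{\cite[Conjecture 1.3]{KL}}]\label{conj}
If $K$ is $d$-Leray, then $L(\T_t(K))\leq \eta(d+1,t+1)-1$.
\end{conjecture}

Under the stronger hypothesis that $K$ is $d$-collapsible, they proved the conjectured bound for $d=1$ and for $(d,t)=(2,1)$. For the other parameters they obtained a recursively defined bound $h(t,d)\geq d^{t+1}$. For fixed $t$ it has the conjectured order in $d$, with too large a constant. For fixed $d\geq2$ it is exponential in $t$, whereas $\eta(d+1,t+1)=O(t^d)$ by Tuza \cite{Tu}. Selvaraja \cite{Se} related tolerance complexes to symbolic powers and deduced the conjecture for flag complexes with $t\leq 3$. The formula for symbolic powers of edge ideals in \cite{DM} extends this to all $t$. These last results concern only ideals generated in degree two.

Here is a small example that is not flag. Take vertices $1,2,3,4$ and $y_{ij}$ for $1\leq i<j\leq4$. Let the minimal nonfaces of $K$ be the four triples in $\{1,2,3,4\}$ and the six sets $\{i,j,y_{ij}\}$. Then $K$ is $2$-Leray, while $\T_2(K)$ is the boundary of the simplex on all ten vertices and has Leray number $9$ (see \S\ref{warm}). The number of vertices in larger examples of this shape is governed by
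\[
\mu(n,t)=\max_{k\in\mathbb Z_{\geq 0}}\,(n-k)\binom{k+t}{t}.
\]
Our main theorem says that, up to lower order terms, no complex does worse. For $d,t\geq1$ put
\[
\lambda(d,t)=\sup\{L(\T_t(K)):K\text{ is $d$-Leray}\},
\qquad c_t=\frac{t^t}{(t+1)^{t+1}\,t!}.
\]

\begin{theorem}\label{main}
For all $d,t\geq1$ we have
\[
\mu(d+1,t)\leq\lambda(d,t)\leq d+\sum_{j=1}^t\mu(d+j+1,j).
\]
For fixed $t$, both $\lambda(d,t)$ and $\eta(d+1,t+1)$ equal $c_td^{t+1}+O(d^t)$. In particular, their ratio tends to $1$ as $d\to\infty$.
\end{theorem}

For instance, $\lambda(d,2)\sim\frac2{27}d^3$, while $h(2,d)\sim\frac32d^3$. A second argument gives the conjectured order when $d$ is fixed and $t$ grows.

\begin{theorem}\label{second}
For all $d,t\geq1$ we have
\[
\binom{d+t}{d}\leq\lambda(d,t)<12(d+1)^2\binom{d+t}{d}\leq12(d+1)^2\,\eta(d+1,t+1).
\]
\end{theorem}

We do not prove the exact inequality of Conjecture \ref{conj}. The sources of the error term are discussed in Section 5. Both theorems translate into commutative algebra.

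\begin{corollary}\label{symbolic}
Let $r,s\geq2$. Among nonzero proper squarefree monomial ideals $I$ with $\reg I\leq r$, in any number of variables, the largest value of $\reg I^{(s)}$ is $\lambda(r-1,s-1)+1$. It equals $c_{s-1}r^s+O(r^{s-1})$ for fixed $s$, and it has order $s^{r-1}$ for fixed $r$.
\end{corollary}

Our starting point is Murai's study of monomial ideals fixed by permutations of the variables \cite{Mu}. He writes the complex computing a Betti number as a union of cones $\Delta^{[v]}=\Delta\cup\{F\cup\{v\}:F\in\Delta\}$ and applies the Mayer--Vietoris sequence. The apexes are interchangeable, and as a result each new variable moves the homology by exactly one degree \cite[Proposition 3.1 and Lemma 4.1]{Mu}. Now $\T_1(K)=\bigcup_vK^{[v]}$ is the same union of cones, and $\T_t(K)$ is its iterate, but $K$ has no symmetry. We obtain interchangeable variables by passing to general linear sections. Each variable of such a section saves one homological degree in the intersections of the cones (Proposition \ref{key}). Averaging over interchangeable hyperplanes shows that the total saving is large enough (Lemma \ref{lym}). Murai's shift appears again, in its original form, in the passage to symbolic powers (Proposition \ref{copies}).

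Section 2 sets up the homological tools and proves the lower bounds. Section 3 derives the main results from two propositions, which are proved in Section 4. Section 5 lists what remains open.

\section{Preliminary}

Leray numbers and regularity are unchanged by field extension, so we assume that $\kk$ is infinite. We write $x^u=\prod_{v\in u}x_v$ for $u\subset V$.

\subsection{Betti numbers via diagrams}

A {\bf diagram} on $V$ is a covariant functor $M$ from the poset of subsets of $V$ to $\kk$-vector spaces. Finite-dimensional diagrams are the squarefree modules of Yanagawa \cite{Ya}. Tensor products of diagrams are taken pointwise, so $(M\otimes M')(u)=M(u)\otimes_\kk M'(u)$. This operation is exact in each argument.

Let $\U$ be the intersection of an upward closed family and a downward closed family. Let $\one_\U$ be the diagram with value $\kk$ on $\U$ and $0$ elsewhere, with identity maps between nonzero values. Then $\one_\U\otimes\one_{\U'}=\one_{\U\cap\U'}$. The indecomposable projective diagrams are $P_u=\one_{\{w:w\supset u\}}$, and $P_u\otimes P_w=P_{u\cup w}$.

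All complexes of diagrams below are bounded, homologically indexed, and have finite-dimensional homology. For such a complex $X$ and $U\subset V$, let $\Tor_i(X)_U$ be the $i$th homology of the total Koszul complex
\[
\bigoplus_{F\subset U}X(U\setminus F),
\]
in which the degrees of the summand for $F$ are raised by $|F|$. Put
\[
\pd X=\sup\{i:\Tor_i(X)\neq0\},\qquad
\reg X=\sup\{|U|-i:\Tor_i(X)_U\neq0\}.
\]
The functor $\Tor$ respects quasi-isomorphisms and turns short exact sequences into long exact sequences. Diagrams are modules over a finite-dimensional algebra of finite global dimension. Hence $X$ has a bounded minimal projective resolution, and $P_u$ occurs $\dim\Tor_i(X)_u$ times in its $i$th term.

If $\U$ is upward closed, then $\Tor_i(\one_\U)_U=\Tor_i(I,\kk)_U$ for $I=(x^u:u\in\U)$. We associate two such families with $K$:
\[
\N(K)=\{\sigma\subset V:\sigma\notin K\},\qquad
\J(K)=\{V\setminus\sigma:\sigma\in K\}.
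\]
They give the Stanley--Reisner ideal $I_K$ and its Alexander dual. By Hochster's formula and Alexander duality (see \cite{KM2,MS}),
\begin{equation}\label{hochster}
\pd\one_{\J(K)}=L(K),\qquad \reg\one_{\N(K)}=L(K)+1,
\end{equation}
where the second equality requires $\N(K)\neq\emptyset$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $0\to X_n\to\cdots\to X_0\to X\to0$ is an exact sequence of complexes, then
\[
\pd X\leq\max_i(\pd X_i+i),\qquad \reg X\leq\max_i(\reg X_i-i).
\]
\item[(ii)] $\pd(X\otimes Y)\leq\pd X+\pd Y$.
\item[(iii)] Let $D\subset V$. Restricting a diagram to the subsets of $V\setminus D$ does not increase $\pd$. If $M(u)=0$ whenever $u$ meets $D$, then restriction lowers $\pd M$ by exactly $|D|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the sequence into short exact sequences. For (ii), tensor the minimal resolutions of $X$ and $Y$. The result is a complex of projectives, quasi-isomorphic to $X\otimes Y$, which vanishes above degree $\pd X+\pd Y$.

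For (iii), restriction does not change $\Tor_i(M)_U$ when $U\cap D=\emptyset$. Under the vanishing hypothesis, only the sets $F\supset U\cap D$ contribute to the Koszul complex at $U$. So this complex is the one at $U\setminus D$, shifted by $|U\cap D|$.
\end{proof}

Part (ii) is a version for complexes of the inequality of Kalai and Meshulam \cite{KM2}.

\subsection{Copies of variables}

For $\sigma\subset V\times[N]$, let $a(\sigma)\in\mathbb Z_{\geq0}^V$ record how many copies of each $v\in V$ lie in $\sigma$. The next statement says that extra copies of a variable only move Betti numbers along their row of the Betti table. It is an elementary case of the phenomenon studied in \cite{Mu,MR}.

\begin{proposition}\label{copies}
Let $I$ be a nonzero monomial ideal whose minimal generators have all exponents at most $N$. Let $\U=\{\sigma\subset V\times[N]:x^{a(\sigma)}\in I\}$. Then $\reg\one_\U=\reg I$.
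\end{proposition}

\begin{proof}
Fix $U\subset V\times[N]$ and put $a=a(U)$. For $v\in\supp a$, take the augmented chain complex of the simplex on the copies of $v$ in $U$, graded by cardinality. It is the direct sum, over $0\leq b_v<a_v$, of $\binom{a_v-1}{b_v}$ complexes $\kk\xrightarrow{\sim}\kk$ in degrees $b_v+1,b_v$.

The Koszul complex of $\one_\U$ at $U$ is the part of the tensor product of these chain complexes spanned by the sets $F$ with $x^{a-a(F)}\in I$. This condition depends only on $a(F)$, so the Koszul complex splits accordingly. A summand indexed by $b=(b_v)$ is the degree $a-b$ part of the Koszul complex of $I$, shifted by $|b|$. Therefore
\[
\dim\Tor_i(\one_\U)_U=\sum_b\ \prod_{v\in\supp a}\binom{a_v-1}{b_v}\cdot\beta_{i-|b|,\,a-b}(I).
\]
Since $|a-b|-(i-|b|)=|U|-i$, we get $\reg\one_\U\leq\reg I$. Every multidegree of a Betti number of $I$ has entries at most $N$, so the terms with $b=0$ give equality.
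\end{proof}

\subsection{Warm up: an extremal family}\label{warm}

The statements about $\eta$ below are standard uses of set pairs (see \cite{Bo,Tu}). We prove them because the upper bound is the model for our main argument.

\begin{proposition}\label{lower}
For $d,t\geq1$ we have $\lambda(d,t)\geq\mu(d+1,t)$ and
\[
\mu(d+1,t)\leq\eta(d+1,t+1)\leq\mu(d+t+1,t).
\]
\end{proposition}

\begin{proof}
The maximum defining $\mu(d+1,t)$ is attained at some $k$ with $1\leq k\leq d$. Take a set $D$ of size $k+t$. For each $k$-subset $E\subset D$, take a set $B_E$ of $d+1-k$ new vertices. The union $V$ of these sets has $k+t+\mu(d+1,t)$ elements.

Consider the hypergraph with edges $E\cup B_E$. In a cover, a vertex of $B_E$ can be replaced by a vertex of $E$, so $\tau=t+1$. The $t$-set $D\setminus E$ covers all edges except $E\cup B_E$. Thus the hypergraph is $(t+1)$-critical, and $\eta(d+1,t+1)\geq|V|$.

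Let $I_K$ be generated by the squarefree monomials of degree $k+1$ in the variables of $D$, together with the monomials $x^{E\cup B_E}$. The former generate an ideal of regularity $k+1$. Add the latter one at a time. Each has degree $d+1$, and its colon ideal is $(x_v:v\in D\setminus E)$. Hence $\reg I_K\leq d+1$, so $K$ is $d$-Leray.

We have $V\notin\T_t(K)$ because $\tau=t+1$. On the other hand, every vertex lies in a set $(D\setminus E)\cup\{y\}$ with $y\in B_E$, and the complement of this set is a face of $K$. So $\T_t(K)$ is the boundary of the simplex on $V$, and its Leray number is $|V|-1$.

Finally, let $E_1,\dots,E_p$ be the edges of a $(d+1)$-uniform $(t+1)$-critical hypergraph. Choose $t$-sets $C_i$ meeting every edge except $E_i$. Put $D=\bigcup_iC_i$ and $k_i=|E_i\cap D|$. Bollob\'as's inequality \cite{Bo} states that $\sum_i\binom{|A_i|+|C_i|}{|C_i|}^{-1}\leq1$ if $A_i\cap C_j$ is empty exactly when $i=j$. With $A_i=E_i\cap D$, it bounds the number of vertices by
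\[
|D|+\sum_i(d+1-k_i)\leq\sum_i(d+t+1-k_i)\leq\mu(d+t+1,t).\qedhere
\]
\end{proof}

\section{Main results}

Let $K$ be $d$-Leray and let $t\geq1$. Write $\J=\J(K)$ and
\[
\J_t=\J(\T_t(K))=\{u\subset V:u\cup C\in\J\text{ for some $C\subset V$ with }|C|\leq t\}.
\]
For a nonempty family $\A$ of $t$-subsets of $V$, put
\[
\Q_\A=\{u\subset V:u\notin\J_{t-1},\text{ and }u\cup C\in\J\text{ for all }C\in\A\}.
\]
The complements of these sets are the faces outside $\T_{t-1}(K)$ that lie in all the iterated cones $\{\sigma:\sigma\setminus C\in K\}$ with $C\in\A$.

We now define substitutes for the numbers $k_i$ in the last proof. Let $D=\bigcup_{C\in\A}C$, $n=|D|$ and $R=\kk[x_v:v\in D]$. A {\bf general quotient of dimension $k$} is a ring $\bar R=R/(\theta_1,\dots,\theta_{n-k})$, where the $\theta_i$ are independent linear forms and any $k$ of the variables remain linearly independent in $\bar R$. A set $C\in\A$ is {\bf redundant} in $\bar R$ if the image of $x^C$ lies in the $\kk$-span of the images of the $x^{C'}$ with $C'\in\A\setminus\{C\}$.

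Let $k_C$ be the largest dimension of a general quotient in which $C$ is redundant. Every $C$ is redundant in dimension $0$ and none is redundant in dimension $n$, so $0\leq k_C<n$. Our key estimate is the following.

\begin{proposition}\label{key}
With this notation,
\[
\pd\one_{\Q_\A}\leq L(\T_{t-1}(K))+1+|D|+\sum_{C\in\A}(d-k_C).
\]
\end{proposition}

Lemma \ref{basic} alone would charge $d$ for each member of $\A$, so the content is the saving $k_C$. The proof is given in Section 4. We first show that the numbers $k_C$ satisfy the inequality of Bollob\'as.

\begin{lemma}\label{lym}
$\displaystyle\sum_{C\in\A}\binom{k_C+t}{t}^{-1}\leq1$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $N_k=\binom{k+t-1}{t}$ be the dimension of the space of forms of degree $t$ in $k$ variables. Let $W$ be a space of such forms in $k+1$ variables, and let $W_h$ be its image modulo a linear form $h$. We claim that a general $h$ satisfies
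\begin{equation}\label{restriction}
\frac{\dim W_h}{N_k}\geq\frac{\dim W}{N_{k+1}}.
\end{equation}
This is a weak form of Green's restriction theorem \cite{Gr}, and an exterior analogue is used in \cite{SW}. We prove it by averaging.

The condition is open in $h\neq0$, so it is enough to find one such $h$. Take linear forms $h_1,\dots,h_{k+t}$, any $k+1$ of which are independent. For a $t$-subset $S\subset[k+t]$ put $h^S=\prod_{i\in S}h_i$. At a nonzero point where the $k$ forms indexed outside $S$ vanish, $h^S$ is the only nonzero product. Hence the $N_{k+1}$ products form a basis of the forms of degree $t$. By the same argument, those with $i\notin S$ form a basis modulo $h_i$.

Choose $\dim W$ coordinates in this basis onto which $W$ projects bijectively. Then $\dim W_{h_i}$ is at least the number of chosen sets $S$ that omit $i$. The average of this number over $i$ is $\frac{k}{k+t}\dim W$. Since $\frac k{k+t}=N_k/N_{k+1}$, this proves \eqref{restriction}.

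As $\kk$ is infinite, we can now choose general quotients
\[
R=R_n\to R_{n-1}\to\cdots\to R_0=\kk
\]
such that \eqref{restriction} holds at each step $R_{k+1}\to R_k$ with $k\geq1$, for the span of every subfamily of the monomials $x^C$. Let $k'_C\leq k_C$ be the largest $k$ such that $C$ is redundant in $R_k$. Put $\A_k=\{C:k'_C\geq k\}$ and $a_k=|\A_k\setminus\A_{k+1}|$. For $\mathcal B\subset\A$, let $\rho_k(\mathcal B)$ be the dimension of the span of $\{x^C:C\in\mathcal B\}$ in $R_k$.

The members of $\A_k\setminus\A_{k+1}$ are not redundant in $R_{k+1}$, so
\[
\rho_{k+1}(\A_k)=a_k+\rho_{k+1}(\A_{k+1}).
\]
Set $\delta_0=1$ and $\delta_k=\rho_k(\A_k)/N_k$ for $k\geq1$. Then
\[
\frac{a_k}{N_{k+1}}+\delta_{k+1}=\frac{\rho_{k+1}(\A_k)}{N_{k+1}}\leq\delta_k\qquad(0\leq k<n),
\]
trivially for $k=0$ and by \eqref{restriction} otherwise. Summing gives $\sum_ka_k/\binom{k+t}{t}\leq1$. The lemma follows because $k'_C\leq k_C$.
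\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L_t=L(\T_t(K))$. There is a Mayer--Vietoris resolution
\[
\cdots\longrightarrow\bigoplus_{|\A|=2}\one_{\Q_\A}\longrightarrow\bigoplus_{|\A|=1}\one_{\Q_\A}\longrightarrow\one_{\J_t\setminus\J_{t-1}}\longrightarrow0.
\]
Indeed, at $u\in\J_t\setminus\J_{t-1}$ it is the augmented chain complex of the simplex on the nonempty set $\{C:|C|=t,\ u\cup C\in\J\}$, and at every other $u$ it is zero. By Proposition \ref{key}, the inequality $|D|\leq t|\A|$, and Lemma \ref{lym},
\begin{align*}
\pd\one_{\Q_\A}+|\A|-1
&\leq L_{t-1}+\sum_{C\in\A}(d+t+1-k_C)\\
&\leq L_{t-1}+\mu(d+t+1,t)\sum_{C\in\A}\binom{k_C+t}{t}^{-1}\\
&\leq L_{t-1}+\mu(d+t+1,t).
\end{align*}
By Lemma \ref{basic}(i), the same bound holds for $\pd\one_{\J_t\setminus\J_{t-1}}$. The exact sequence
\[
0\to\one_{\J_{t-1}}\to\one_{\J_t}\to\one_{\J_t\setminus\J_{t-1}}\to0
\]
and \eqref{hochster} give $L_t\leq L_{t-1}+\mu(d+t+1,t)$. Since $L_0\leq d$, the upper bound follows. The lower bound is in Proposition \ref{lower}.

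The maximum of $(n-y)y^t/t!$ over real $y\geq0$ is $c_tn^{t+1}$. Together with $k^t/t!\leq\binom{k+t}t\leq(k+t)^t/t!$, this gives
\[
c_t(n-1)^{t+1}\leq\mu(n,t)\leq c_t(n+t)^{t+1},
\]
where for the first inequality we take $k=\lceil t(n-1)/(t+1)\rceil$. The asymptotic statements follow from these estimates and Proposition \ref{lower}.
\end{proof}

For large $t$ we use the following game. Two players build an $r$-uniform hypergraph $H$ from an infinite supply of vertices, starting with no edges. As long as $\tau(H)\leq t$, the first player names a cover $C$ of $H$ with $|C|\leq t$, and the second player adds an edge disjoint from $C$. Let $V(H)$ be the union of the edges.

\begin{proposition}\label{game}
For $r\geq2$ and $t\geq1$, the first player can ensure that at all times
\[
|V(H)|\leq12r^2\binom{t+r-1}{r-1}.
\]
\end{proposition}

This is also proved in Section 4. To apply it, we let the syzygies of $I_K$ make the moves of the second player.

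\begin{proof}[Proof of Theorem \ref{second}]
The outer inequalities follow from Proposition \ref{lower}, since $\mu(d+1,t)\geq\binom{d+t}d$. Put $r=d+1$ and $B=12r^2\binom{t+d}d$. Let $K$ be $d$-Leray, and write $\N=\N(K)$ and $\Phi=\N(\T_t(K))$. By \eqref{hochster}, it suffices to prove $\reg\one_\Phi\leq B$.

Fix a strategy as in Proposition \ref{game}, with a supply of vertices containing $V$. Call a position $H$ admissible if it arises under this strategy and $E\cap V\in\N$ for every edge $E$. We claim that for every admissible $H$,
\begin{equation}\label{position}
\reg(\one_\Phi\otimes P_u)\leq B+|u\setminus V(H)|\qquad\text{whenever }V(H)\cap V\subset u\subset V.
\end{equation}
The initial position with $u=\emptyset$ gives the theorem. The edges played are distinct, so there are at most $\binom Br$ of them. We use downward induction on their number.

Suppose $\tau(H)>t$. Then $u$ still contains a nonface of $K$ after any $t$ vertices are removed, so $u\in\Phi$. Thus $\one_\Phi\otimes P_u=P_u$, which has regularity $|u|\leq B+|u\setminus V(H)|$.

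Suppose instead that the strategy names a cover $C$. Put $\N^C=\{\sigma:\sigma\setminus C\in\N\}$. The exact functor that sends $M$ to $\sigma\mapsto M(\sigma\setminus C)$ fixes $P_w$ if $w\cap C=\emptyset$, and kills it otherwise. Apply this functor to the minimal resolution of $\one_\N$. We obtain a resolution of $\one_{\N^C}$ whose $i$th term is a sum of diagrams $P_w$ with
\[
w\in\N,\qquad w\cap C=\emptyset,\qquad|w|\leq r+i.
\]
Since $\Phi\subset\N^C$, tensoring with $\one_\Phi\otimes P_u$ and using Lemma \ref{basic}(i) gives
\[
\reg(\one_\Phi\otimes P_u)\leq\max_{(i,w)}\big(\reg(\one_\Phi\otimes P_{u\cup w})-i\big).
\]

Fix such a pair $(i,w)$. Minimal nonfaces of $K$ have at most $r$ elements, so $w$ contains a nonface $E_0$ of size $\min(r,|w|)$. Extend $E_0$ to an $r$-set $E$ using vertices outside $V\cup C$. Playing $E$ gives an admissible position $H'$, and
\[
|(u\cup w)\setminus V(H')|\leq|u\setminus V(H)|+|w\setminus E_0|\leq|u\setminus V(H)|+i.
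\]
The induction hypothesis for $H'$ now proves \eqref{position}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symbolic}]
Write $I=I_K$. Let $K'$ consist of the subsets of $V\times[s]$ whose projection to $V$ lies in $K$. Its facets are the sets $F\times[s]$ with $F$ a facet of $K$. So $\sigma\notin\T_t(K')$ if and only if $\sum_{v\notin F}a(\sigma)_v\geq t+1$ for every such $F$, that is, if and only if $x^{a(\sigma)}\in I^{(t+1)}$.

Proposition \ref{copies}, applied for $t=0$ and $t=s-1$, gives $L(K')=L(K)$ and $\reg I^{(s)}=L(\T_{s-1}(K'))+1$. Moreover, $\T_{s-1}(K)$ is an induced subcomplex of $\T_{s-1}(K')$. Hence the largest value of $\reg I^{(s)}$ is $\lambda(r-1,s-1)+1$. Theorems \ref{main} and \ref{second} give the rest.
\end{proof}

As in \cite{KL}, bounds on $\lambda$ give colorful Helly theorems with tolerance. Here we take $\kk=\mathbb Q$.

\begin{corollary}
Let $\mathcal F_1,\dots,\mathcal F_N$ be nonempty finite families of convex sets in $\mathbb R^d$, where $N>\lambda(d,t)$. Suppose that every choice of one member from each family has a common point after at most $t$ members are discarded. Then some $\mathcal F_i$ has a common point after at most $t$ members are discarded.
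\end{corollary}

\begin{proof}
By \cite{KM1}, if the vertices of an $(N-1)$-Leray complex are partitioned into $N$ classes and every transversal is a face, then some class is a face. Apply this to $\T_t(K)$, where $K$ is the nerve of the disjoint union of the families.
\end{proof}

\section{Proofs of Propositions \ref{key} and \ref{game}}

\subsection{Intersections of cones}

We keep the notation $\A$, $D$, $R$ of Section 3, and put $\fa=(x^C:C\in\A)\subset R$. Let $\bar R=R/(\theta)$ be a general quotient of dimension $k$, and let $z_1,\dots,z_k$ be $k$ of the variables. Their images are coordinates of $\bar R$.

Let $\mathbb K$ be the Koszul complex of $R$ on $\theta$. Let $\check{\mathbb C}$ be the \v Cech complex
\[
R\to\bigoplus_iR_{z_i}\to\cdots\to R_{z_1\cdots z_k},
\]
placed in homological degrees $0,-1,\dots,-k$. For a graded $R$-module $M$, define the complex of vector spaces
\[
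T(M)=(M\otimes_R\mathbb K\otimes_R\check{\mathbb C})_t,
\]
where the subscript is the internal degree. It has three properties.
\begin{itemize}
\item[(a)] $T$ is exact, because the terms of $\mathbb K\otimes_R\check{\mathbb C}$ are flat.
\item[(b)] If $M$ is free of rank one, then the homology of $T(M)$ is finite-dimensional and lies in degree $-k$. It is a graded piece of the top local cohomology of the polynomial ring $\bar R$.
\item[(c)] The projections $\check{\mathbb C}\to R$ and $\mathbb K\to\bar R$ give a natural chain map $\pi:T(M)\to(M/\theta M)_t$, whose target is placed in degree $0$.
\end{itemize}

\begin{lemma}\label{lift}
If $f\in\fa_t$ has image zero in $\bar R$, then there is a cycle $\zeta\in T(\fa)$ of homological degree $0$ such that $\pi(\zeta)$ is the class of $f$.
\end{lemma}

\begin{proof}
We first show that $\Tor^R_j(R/\fa,\bar R)_{z_i}=0$ for all $j\geq1$ and all $i$. Let $\mathfrak p$ be a prime of $\bar R$ not containing $z_i$, and let $E=\{v\in D:x_v\in\mathfrak p\}$. Any $k$ variables generate the homogeneous maximal ideal of $\bar R$, so $|E|<k$. The variables in $E$ are therefore linearly independent in $\bar R$, and $\bar R_{\mathfrak p}$ is flat over $R_E=\kk[x_v:v\in E]$.

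The other variables are units in $\bar R_{\mathfrak p}$. After they are inverted in $R$, the ideal $\fa$ is extended from a monomial ideal $\fa'\subset R_E$. Flat base change gives
\[
\Tor_j^R(R/\fa,\bar R_{\mathfrak p})\cong\Tor_j^{R_E}(R_E/\fa',\bar R_{\mathfrak p})=0.
\]
Consequently, $(\fa\otimes\mathbb K)_{z_i}$ has homology only in degree $0$, and the map $(\fa/\theta\fa)_{z_i}\to\bar R_{z_i}$ is injective.

Let $\check{\mathbb C}'$ be the subcomplex of $\check{\mathbb C}$ in negative degrees, and consider
\[
0\to\fa\otimes\mathbb K\otimes\check{\mathbb C}'\to\fa\otimes\mathbb K\otimes\check{\mathbb C}\to\fa\otimes\mathbb K\to0.
\]
By what we have shown, the natural map from the first complex to $(\fa/\theta\fa)\otimes\check{\mathbb C}'$ is a quasi-isomorphism. So its homology in degree $-1$ embeds in $\bigoplus_i(\fa/\theta\fa)_{z_i}$. The connecting map sends the class of $f$ in $H_0(\fa\otimes\mathbb K)=\fa/\theta\fa$ to $\pm(f/1)_i$. This element is zero, because $f$ vanishes in $\bar R$. Hence the class of $f$ lifts to the middle complex.
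\end{proof}

The next proof realizes $\one_{\Q_\A}$ as a retract of a tensor product. This step is an algebraic form of Schwarz's observation \cite{Sc} that local sections of a fibration combine to a section of its fibrewise join.

\begin{proof}[Proof of Proposition \ref{key}]
Every $u\in\Q_\A$ is disjoint from $D$. Otherwise some $v\in u\cap C$ would give $u\cup(C\setminus\{v\})\in\J$, and so $u\in\J_{t-1}$. By Lemma \ref{basic}(iii), we may work with diagrams on $V\setminus D$, where we must prove
\begin{equation}\label{goal}
\pd\one_{\Q_\A}\leq L(\T_{t-1}(K))+1+\sum_{C\in\A}(d-k_C).
\end{equation}
Define families of subsets of $V\setminus D$ by
\[
\Omega=\{u:u\notin\J_{t-1}\},\qquad\U_C=\{u:u\cup C\in\J\},\qquad\U=\bigcap_{C\in\A}\U_C.
\]
Then $\Q_\A=\Omega\cap\U$. The diagram $\one_\Omega$ is the restriction of $P_\emptyset/\one_{\J_{t-1}}$, so
\begin{equation}\label{omega}
\pd\one_\Omega\leq L(\T_{t-1}(K))+1.
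\end{equation}

For $u\subset V\setminus D$, let $J_u=(x^F:F\subset D,\ u\cup F\in\J)\subset R$. These ideals increase with $u$. For each $C\in\A$, choose a general quotient of dimension $k_C$ in which $C$ is redundant, and let $T_C$ be the associated functor. Let $X_C$ be the complex of diagrams $u\mapsto T_C(J_u)$.

\medskip
\noindent{\bf Claim 1.} $\pd X_C\leq d-k_C$.
\medskip

To a diagram $M$ on $V$, associate the diagram of graded $R$-modules
\[
u\longmapsto\bigoplus_{a\in\mathbb Z_{\geq0}^D}M(u\cup\supp a)\qquad(u\subset V\setminus D).
\]
This construction is exact. It sends $\one_\J$ to $u\mapsto J_u$, and it sends $P_w$ to $P_{w\setminus D}\otimes_\kk x^{w\cap D}R$. By \eqref{hochster}, $\one_\J$ has a projective resolution of length at most $d$. Apply the construction and then $T_C$. By (a) we get an exact sequence of complexes
\[
0\to Y_d\to\cdots\to Y_0\to X_C\to0.
\]
By (b), each $Y_i$ is quasi-isomorphic to a finite sum of projective diagrams placed in degree $-k_C$. Thus $X_C$ has finite-dimensional homology, and Lemma \ref{basic}(i) proves the claim.

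\medskip
\noindent{\bf Claim 2.} $\one_{\Q_\A}$ is a retract of the complex $\one_\Omega\otimes\bigotimes_{C\in\A}X_C$.
\medskip

By redundancy, some form $f_C=x^C+\sum_{C'\neq C}\gamma_{C'}x^{C'}\in\fa_t$ vanishes in the chosen quotient. Let $\zeta_C\in T_C(\fa)$ be the cycle given by Lemma \ref{lift}. For $u\in\U$ we have $\fa\subset J_u$, and the images of $\zeta_C$ define a chain map
\[
\alpha_C:\one_\U\to X_C.
\]

For $u\in\Omega$, the ideal $J_u$ has no nonzero element of degree less than $t$. Hence $(J_u/\theta J_u)_t=(J_u)_t$. So $\pi$, followed by taking the coefficient of $x^C$, defines a chain map
\[
\beta_C:\one_\Omega\otimes X_C\to\one_{\Omega\cap\U_C}.
\]
The coefficient of $x^C$ in $f_C$ is $1$, so $\beta_C\circ(\mathrm{id}\otimes\alpha_C)$ is the identity of $\kk$ at every $u\in\Q_\A$.

Tensor these maps over all $C\in\A$, and use $\one_\Omega\otimes\one_\Omega=\one_\Omega$ and $\one_\U\otimes\one_\U=\one_\U$. We get chain maps
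\[
\one_{\Q_\A}\longrightarrow\one_\Omega\otimes\bigotimes_{C\in\A}X_C\longrightarrow\bigotimes_{C\in\A}\one_{\Omega\cap\U_C}=\one_{\Q_\A}
\]
whose composite is the identity. This proves the claim.

\medskip
By Claim 2, $\Tor_i(\one_{\Q_\A})$ is a direct summand of $\Tor_i(\one_\Omega\otimes\bigotimes_CX_C)$. Now \eqref{goal} follows from Lemma \ref{basic}(ii), \eqref{omega} and Claim 1.
\end{proof}

\subsection{A strategy for the first player}

The strategy combines Lov\'asz's exterior algebra method \cite{Lo} with the exchange argument behind Abu-Khzam's kernel for the hitting set problem \cite{AK}. We use two classical theorems.
\begin{itemize}
\item Rado \cite{Ra}: if any $j$ members of a finite family of sets of vectors together span dimension at least $j$, for every $j$, then the family has linearly independent representatives.
\item Frankl \cite{Fr}: if $|A_j|\leq a$, $|B_j|\leq b$ and $A_j\cap B_j=\emptyset$ for $1\leq j\leq p$, and $A_i\cap B_j\neq\emptyset$ for $i<j$, then $p\leq\binom{a+b}a$.
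\end{itemize}

\begin{proof}[Proof of Proposition \ref{game}]
Put $M=\binom{t+r-1}{r-1}$. We maintain a set $O$, initially empty. If a new edge has at least two vertices outside $O$, we call it a {\bf core edge} and add its vertices to $O$. Let $Y=V(H)\setminus O$. Every edge has at most one vertex in $Y$. We bound $Y$ and $O$ separately.

\medskip
\noindent{\bf Step 1: the first player can keep $|Y|\leq M$.}
Assign vectors in $\mathbb R^{t+r-1}$ to the vertices so that any $t+r-1$ of them are independent. Let $e_A$ be the exterior product of the vectors in a set $A$, in some order. If $|A|=r-1$ and $|C|\leq t$, then $e_A\wedge e_C=0$ exactly when $A$ meets $C$.

The {\bf traces} of $y\in Y$ are the sets $E\setminus\{y\}\subset O$, where $E$ is an edge containing $y$. For $Z\subset Y$, let $W(Z)$ be the span of the $e_A$ over all traces $A$ of members of $Z$. The first player will maintain
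\begin{equation}\label{hall}
\dim W(Z)\geq|Z|\qquad\text{for all }Z\subset Y.
\end{equation}
This gives $|Y|\leq\dim\bigwedge^{r-1}\mathbb R^{t+r-1}=M$.

Assume \eqref{hall} and $\tau(H)\leq t$. Call $Z$ tight if equality holds in \eqref{hall}. By submodularity, the union $Z_0$ of all tight sets is tight. By Rado's theorem, we can choose a trace $A_y$ of each $y\in Z_0$ so that the $e_{A_y}$ form a basis of $W(Z_0)$.

Take any cover of size at most $t$, and replace each of its vertices $y\in Z_0$ by a vertex of $A_y$. Call the result $C$. It meets every $A_y$: either $y$ was replaced, or the original cover met the edge $A_y\cup\{y\}$ inside $A_y\subset O$. Hence $e_C\wedge W(Z_0)=0$, and $C$ meets all traces of members of $Z_0$. Edges disjoint from $Z_0$ are still covered. Thus $C$ is a cover, and the first player names it.

Consider the reply. A core edge only removes elements from $Y$, and does not change the traces of the remaining ones. Any other edge contained in $V(H)$ can only enlarge the spaces $W(Z)$. In both cases \eqref{hall} is preserved.

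The remaining possibility is an edge $A\cup\{y\}$ with $A\subset O$ and $y$ new. Since $A\cap C=\emptyset$, we have $e_A\notin W(Z_0)$. Let $Z$ be a subset of the old $Y$. If $Z$ is tight, then $W(Z)\subset W(Z_0)$, so adding $e_A$ raises the dimension. If $Z$ is not tight, then $\dim W(Z)\geq|Z|+1$ already. So \eqref{hall} holds for $Z\cup\{y\}$.

\medskip
\noindent{\bf Step 2: $|O|\leq11r^2M$.}
Let $E_1,\dots,E_p$ be the core edges in the order of play, and let $C_j$ be the cover named just before $E_j$. Each $E_j$ has two vertices outside $E_1\cup\cdots\cup E_{j-1}$. Let $y_j$ be one of them and put $A_j=E_j\setminus\{y_j\}$. The vertices $y_j$ are distinct. The sets $A_j$ are also distinct, since $A_j$ contains the other of the two vertices.

Choose $S\subset[p]$ at random, including each index independently with probability $1/(2r)$. Call $j\in S$ good if at most $t/r$ indices $i\in S$ satisfy $i<j$ and $y_i\in C_j$. Given $j\in S$, the expected number of these indices is at most $t/(2r)$. By Markov's inequality, $j$ is then good with probability at least $1/2$. So we can fix $S$ with at least $p/(4r)$ good indices.

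For a good $j$, form $B_j$ from $C_j$ by adding one vertex of $A_i\setminus A_j$ for each $i\in S$ with $i<j$ and $y_i\in C_j$. Then $|B_j|\leq\lfloor t+t/r\rfloor$ and $A_j\cap B_j=\emptyset$. For good $i<j$, the cover $C_j$ meets $A_i\cup\{y_i\}$, so $B_j$ meets $A_i$. Frankl's theorem gives
\[
\frac p{4r}\leq\binom{\lfloor t+t/r\rfloor+r-1}{r-1}\leq\Big(1+\frac1r\Big)^{r-1}M\leq eM.
\]
Therefore $|O|\leq rp\leq11r^2M$. Together with Step 1, this gives $|V(H)|\leq12r^2M$.
\end{proof}

\section{Questions and Problems}

\subsection*{The error term}
Two quantities in Proposition \ref{key} separate Theorem \ref{main} from Conjecture \ref{conj}. The term $L(\T_{t-1}(K))+1$ pays for excluding smaller covers, although in the complexes of \S\ref{warm} this condition costs nothing. The term $|D|$ is estimated by $t|\A|$, although in those complexes it equals $k+t$. An exact result by this method seems to need a stability version of Lemma \ref{lym}.

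\begin{question}
Is $\displaystyle\lambda(d,t)+1=\max_{1\leq k\leq d}\Big(k+t+(d+1-k)\binom{k+t}t\Big)$?
\end{question}

The proof of Proposition \ref{lower} shows that the right side is a lower bound for both $\lambda(d,t)+1$ and $\eta(d+1,t+1)$. A positive answer would therefore prove Conjecture \ref{conj}.

\subsection*{Large tolerance}
Theorem \ref{second} determines the order of $\lambda(d,t)$ in $t$, but not its leading coefficient. The factor $12(d+1)^2$ comes from the core edges.

\begin{problem}
For fixed $d\geq2$, decide whether $\lambda(d,t)\sim t^d/d!$ as $t\to\infty$.
\end{problem}

\subsection*{Collapsibility}
Kim and Lew also conjectured the analogue of Conjecture \ref{conj} for collapsibility \cite[Conjecture 1.4]{KL}. A retraction of chain complexes does not produce a sequence of collapses, so our argument does not apply to it.

\begin{question}
If $K$ is $d$-collapsible and $t$ is fixed, is $\T_t(K)$ always $\big(c_td^{t+1}+O(d^t)\big)$-collapsible?
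\end{question}

\end{document}
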